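\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A Short Proof of Anomalous Regularization]{A Short Proof of Anomalous Regularization\\ in Kraichnan's Model}
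\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{passive scalar transport, Kraichnan's model, anomalous regularization, Gaussian mixtures}

\begin{document}

\begin{abstract}
Galeati, Grotto and Maurelli proved that a scalar advected by the incompressible Kraichnan field of exponent $\alpha\in(0,1)$ gains $1-\alpha$ derivatives over each space $\dot H^{-s}(\R^d)$, $0<s<d/2$. We give a short real-variable proof of their theorem, with the optimal constant. The covariance of the field acts on Gaussian kernels by shifting their inverse variance, so the estimate reduces to a telescoping integral and a Beta integral. No viscous approximation, truncation of kernels or asymptotic expansion is needed. The proof also shows that the mean square $\dot H^{-s}$-norm is non-increasing and that $\dot H^{-s}$-solutions are unique.\\[1ex]
\noindent\textbf{MSC (2020):} 76F25, 76M35, 60H15.
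\end{abstract}

\maketitle

\section{Introduction}

A smooth incompressible flow only rearranges the scalar that it carries: energy is conserved, and a rough initial datum stays rough. Both properties are expected to fail in turbulence. Kraichnan's model \cite{Kra} is a setting in which this failure can be analyzed, see \cite{BGK,LJR}. Its velocity is the time derivative of a centered Gaussian field $W$ on $\R^d$, $d\geq2$, with $\EE[W_t(x)\otimes W_r(y)]=(t\wedge r)Q(x-y)$ and
\begin{equation}\label{eq:Q}
Q(z)=\frac1{(2\pi)^{d/2}}\int_{\R^d}\Big(I_d-\frac{\xi\otimes\xi}{|\xi|^2}\Big)\frac{e^{i\xi\cdot z}}{(1+|\xi|^2)^{d/2+\alpha}}\dd\xi,\qquad \alpha\in(0,1).
\end{equation}
One has $\dive Q=0$ and $Q(0)=cI_d$ for some $c>0$. The Stratonovich transport equation driven by $W$ is understood in its It\^o form,
\begin{equation}\label{eq:spde}
\dd\rho_t+\nabla\rho_t\cdot\dd W_t=\frac c2\Delta\rho_t\dd t .
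\end{equation}
After the work of Coghi and Maurelli \cite{CM} on the case $d=2$, $s=1$, the following result was obtained by Galeati, Grotto and Maurelli \cite[Theorems 1.1, 5.1 and 5.3]{GGM}. Precise versions are in Section~\ref{sec:main}.

\begin{theorem}[Informal statement]\label{thm:informal}
For each $s\in(0,d/2)$ there are $K,C>0$ such that solutions of \eqref{eq:spde} obey
\begin{equation}\label{eq:informal}
\frac{\dd}{\dd t}\EE\|\rho_t\|_{\dot H^{-s}}^2+K\,\EE\|\rho_t\|_{\dot H^{1-\alpha-s}}^2\leq C\,\EE\|\rho_t\|_{\dot H^{-s}}^2 .
\end{equation}
Moreover:
\begin{itemize}
\item[a)] if $\rho_0\in L^2$, then almost surely $\rho\in L^2([0,T];H^\gamma)$ for all $\gamma<1-\alpha$;
\item[b)] every $\rho_0\in\dot H^{-s}$ generates a solution, which is $L^2$-valued at positive times and has the regularity in a) on every interval $[\delta,T]$, $\delta>0$.
\end{itemize}
\end{theorem}

The proof of \eqref{eq:informal} in \cite{GGM} has three substantial parts. The time derivative is first written in terms of a flux function in Fourier space, which for $s>1-\alpha$ takes uniform estimates on truncated fluxes. The range $s\leq1-\alpha$ is reached by a vanishing viscosity limit, based on tightness and spatial tail bounds. Finally, the flux is expanded at high frequency by Mellin transforms, integrals of Legendre functions and a contour shift.

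We replace all three parts by one identity. If $g_v(z)$ is a fixed multiple of $v^{-1}e^{-v|z|^2/4}$, then
\begin{equation}\label{eq:intro_shift}
Q\nabla g_v=\int_0^\infty\nabla g_{v+\lambda}\,m(\lambda)\dd\lambda
\end{equation}
for an explicit positive function $m$, which behaves like a multiple of $\lambda^{-1-\alpha}$ at infinity. Thus, when the scalar is observed through Gaussians, the noise acts by translations in the single variable $v$. Integrating the resulting It\^o formula over $v>V$ gives an exact balance between three nonnegative terms. Sobolev norms are averages of that balance over $V$, so Tonelli's theorem treats all $s\in(0,d/2)$ at once, directly for the inviscid equation. The constant $K$ is a Beta integral. Besides standard stochastic calculus, we only import the existence theorem of Galeati and Luo \cite{GL}, which defines the solution in \cite{GGM} as well. That theorem also holds for smooth noise, and it asserts no gain of regularity.

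\begin{remark}[Optimality]
Our estimate is two-sided, so it shows that our value of $K$ is the largest possible. It is the value given by the residue computation in \cite{GGM}, whose displayed formula has a misprinted prefactor (Remark~\ref{rem:K}). The argument also covers the endpoint $s=d/2$, as anticipated in \cite[Remark 1.2]{GGM}; see Section~\ref{sec:border}.
\end{remark}

Estimates of the form \eqref{eq:informal} underlie uniqueness results for nonlinear SPDEs \cite{CM,BGM,BG}. Other proofs of anomalous regularization have appeared since \cite{GGM}. Drivas, Galeati and Pappalettera \cite{DGP} study the degenerate parabolic equation for the two-point correlation, allowing compressible noise, and find the endpoint Besov regularity for $L^2$ data in the incompressible case. Galeati, Luongo and Pappalettera \cite{GLP} obtain such Besov bounds, also for active scalars, by testing viscous approximations against radial mollifiers. Our balance \eqref{eq:flux} is a scale-by-scale balance of the same kind as in these two works, for a kernel which leaves no error term. On the torus, Rowan \cite{Row} and Luo and Tang \cite{LT} use weighted lattice Poincar\'e inequalities, and De Lellis \cite{DL} uses an adapted radial kernel in a related kinematic model. These methods reach settings that ours does not, because \eqref{eq:intro_shift} depends on the form of the spectrum in \eqref{eq:Q}. To our knowledge they do not provide another proof of \eqref{eq:informal} on the whole range of $s$ with the optimal constant.

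Several of our ingredients are known. The evolution of $\EE\langle G*\rho_t,\rho_t\rangle$ for a smooth kernel $G$ is used in \cite{CM,CDG} and in the formal computation of \cite[Appendix A]{GGM}. That a radial $G$ only sees the longitudinal part of $Q$ is classical, see for instance \cite{LJR}. So is the representation of Riesz and Bessel kernels as mixtures of Gaussians \cite{Sch,Ste}, and heat kernels serve in \cite{CM} to regularize the Green function. Our contribution is the shift identity \eqref{eq:intro_shift} and its use.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} proves \eqref{eq:intro_shift} and sets up the equation. The exact balance is derived in Section~\ref{sec:evolution}, and its flux is estimated in Section~\ref{sec:flux}. The main results follow in Section~\ref{sec:main}. Section~\ref{sec:border} comments on two limiting cases.

\subsection*{Notation}
\begin{itemize}
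\item We set $\hat f(\xi)=(2\pi)^{-d/2}\int f(x)e^{-i\xi\cdot x}\dd x$ and $\|f\|_{\dot H^\gamma}^2=\int|\xi|^{2\gamma}|\hat f|^2\dd\xi$. The norm of $H^\gamma$ has $1+|\xi|^2$ in place of $|\xi|^2$. The $L^2$ pairing is $\langle\cdot,\cdot\rangle$, and $X:Y=\sum_{ij}X_{ij}Y_{ij}$ for matrices.
\item $W$ is a Wiener process on a filtered space $(\Omega,\cF,(\cF_t)_t,\PP)$ with the usual conditions, and all processes are progressively measurable. The horizon $T<\infty$ is arbitrary. We abbreviate $L^2(\Omega\times[0,T];E)$ by $L^2_{\omega,t}E$, and similarly for other spaces.
\item For a process $\rho$ we write $\cE_\gamma(t)=\EE\|\rho_t\|^2_{\dot H^\gamma}\in[0,\infty]$.
\item Constants implicit in $\lesssim$ may depend on $d,\alpha,s$ and on any subscripts shown.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Gaussian kernels and Sobolev norms}
For $v>0$ let $g_v(z)=(4\pi)^{-d/2}v^{-1}e^{-v|z|^2/4}$, and define the nonnegative quadratic forms
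\begin{align*}
a_v(f)&=\langle g_v*f,f\rangle=v^{-d/2-1}\int_{\R^d}e^{-|\xi|^2/v}|\hat f(\xi)|^2\dd\xi,\\
b_v(f)&=-\langle\Delta g_v*f,f\rangle=v^{-d/2-1}\int_{\R^d}|\xi|^2e^{-|\xi|^2/v}|\hat f(\xi)|^2\dd\xi .
\end{align*}
They are bounded on every $H^\gamma$. For $\sigma>0$ we have $\int_0^\infty v^{-\sigma-1}e^{-|\xi|^2/v}\dd v=\Gamma(\sigma)|\xi|^{-2\sigma}$, and so
\begin{equation}\label{eq:norms}
\int_0^\infty v^{d/2-\sigma}a_v(f)\dd v=\Gamma(\sigma)\|f\|_{\dot H^{-\sigma}}^2,\qquad
\int_0^\infty v^{d/2-\sigma}b_v(f)\dd v=\Gamma(\sigma)\|f\|_{\dot H^{1-\sigma}}^2 .
\end{equation}
Since $x^{1+s}e^{-x}$ is bounded on $(0,\infty)$, we also have
\begin{equation}\label{eq:decay}
b_v(f)\lesssim v^{s-d/2}\|f\|_{\dot H^{-s}}^2,\qquad s\geq0 .
\end{equation}

\subsection{The covariance and stochastic integrals}
Put
\begin{equation}\label{eq:m}
q=\frac d2+\alpha,\qquad \kappa=\frac{d-1}{2^{d/2+1}\Gamma(q+1)},\qquad
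m(\lambda)=\frac{\kappa}{\lambda^{1+\alpha}}\int_0^1q\,y^{q-1}e^{-y/\lambda}\dd y\quad(\lambda>0).
\end{equation}

\begin{lemma}\label{lem:shift}
We have $\int_0^\infty m(\lambda)\dd\lambda=c$. For every $v>0$, identity \eqref{eq:intro_shift} holds and
\begin{equation}\label{eq:shift}
Q:D^2g_v=\int_0^\infty\Delta g_{v+\lambda}\,m(\lambda)\dd\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Let $P(u)=\Gamma(q)^{-1}\int_0^uy^{q-1}e^{-y}\dd y$. Exchanging the two integrals gives
\[
\int_0^\infty e^{-u|\xi|^2}P(u)\dd u=\frac1{|\xi|^2(1+|\xi|^2)^q}.
\]
The inverse Fourier transform of $e^{-u|\xi|^2}$ is $h_u(z)=(2u)^{-d/2}e^{-|z|^2/(4u)}$. By \eqref{eq:Q} and Fubini's theorem, which applies because $q>d/2$,
\[
Q=\int_0^\infty\big(D^2h_u-\Delta h_u\,I_d\big)P(u)\dd u .
\]
A smooth radial function $h$ satisfies $(D^2h-\Delta h\,I_d)z=-(d-1)\nabla h$. Hence, substituting $\lambda=1/u$,
\begin{equation}\label{eq:long}
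Q(z)z=(d-1)\,z\int_0^\infty(2u)^{-d/2-1}e^{-|z|^2/(4u)}P(u)\dd u=z\int_0^\infty e^{-\lambda|z|^2/4}m(\lambda)\dd\lambda .
\end{equation}
Taking the scalar product with $z/|z|^2$ and letting $z\to0$ shows that $\int m=c$. The vector $\nabla g_v(z)=-\frac12(4\pi)^{-d/2}z\,e^{-v|z|^2/4}$ is parallel to $z$, and multiplying it by $e^{-\lambda|z|^2/4}$ turns it into $\nabla g_{v+\lambda}(z)$. So \eqref{eq:long} gives \eqref{eq:intro_shift}. Taking the divergence and using $\dive Q=0$ gives \eqref{eq:shift}; the integral there converges in $L^1$, since $\|\Delta g_v\|_{L^1}$ is a multiple of $v^{-d/2}$.
\end{proof}

We recall the standard facts on integration against $W$, see \cite[Section 2]{GL}. For a vector field $h\in L^2_{\omega,t}L^2$, It\^o's isometry reads
\[
\EE\Big|\int_0^t\langle h_r,\dd W_r\rangle\Big|^2=\EE\int_0^t\langle Q*h_r,h_r\rangle\dd r .
\]
For a scalar $f\in L^2_{\omega,t}L^2$, the process $\int_0^tf_r\dd W_r$ is a continuous square integrable martingale in $L^2$. As $W$ is divergence-free, one sets
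\[
M^f_t=\int_0^t\nabla f_r\cdot\dd W_r:=\dive\int_0^tf_r\dd W_r .
\]

\begin{lemma}\label{lem:integral}
Let $s\in[0,d/2)$. The map $f\mapsto M^f$ extends uniquely from $L^2_{\omega,t}(L^2\cap\dot H^{-s})$ to a bounded linear map $L^2_{\omega,t}\dot H^{-s}\to L^2_\omega C_tH^{-s-2}$ whose values are martingales, and
\begin{equation}\label{eq:isometry}
\EE\,a_v(M^f_t)=\int_0^t\!\int_0^\infty\EE\,b_{v+\lambda}(f_r)\,m(\lambda)\dd\lambda\dd r .
\end{equation}
\end{lemma}

\begin{proof}
First let $f\in L^2_{\omega,t}(L^2\cap\dot H^{-s})$. Write $g_v=k*k$ with $k$ a centered Gaussian, so that
\[
a_v(M^f_t)=\|k*M^f_t\|_{L^2}^2,\qquad k*M^f_t(x)=\int_0^t\langle f_r\,(\nabla k)(x-\cdot),\dd W_r\rangle .
\]
Apply It\^o's isometry and integrate in $x$. Since $\int\nabla k(x-y)\otimes\nabla k(x-y')\dd x=-D^2g_v(y-y')$,
\[
\EE\,a_v(M^f_t)=-\EE\int_0^t\langle(Q:D^2g_v)*f_r,f_r\rangle\dd r ,
\]
which is \eqref{eq:isometry} by \eqref{eq:shift}. By \eqref{eq:decay}, this quantity is $\lesssim v^{s-d/2}\|f\|^2_{L^2_{\omega,t}\dot H^{-s}}$. Keeping only $v\geq1+|\xi|^2$ shows that $\int_1^\infty v^{-s-3}e^{-|\xi|^2/v}\dd v\gtrsim(1+|\xi|^2)^{-s-2}$. Therefore
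\[
\EE\|M^f_T\|_{H^{-s-2}}^2\lesssim\int_1^\infty v^{d/2-s-2}\,\EE\,a_v(M^f_T)\dd v\lesssim\|f\|^2_{L^2_{\omega,t}\dot H^{-s}} .
\]
Doob's inequality and density give the extension. Both sides of \eqref{eq:isometry} are continuous in $f\in L^2_{\omega,t}\dot H^{-s}$, so the identity extends too.
\end{proof}

\subsection{Solutions}
We use the notion of solution of \cite[Definition 2.5]{GGM}, allowing random initial data.

\begin{definition}\label{def:solution}
Let $s\in[0,d/2)$ and let $\rho_0\in L^2_\omega\dot H^{-s}$ be $\cF_0$-measurable. An $\dot H^{-s}$-solution of \eqref{eq:spde} is a process $\rho\in L^2_{\omega,t}\dot H^{-s}$ such that almost surely, in $H^{-s-2}$,
\begin{equation}\label{eq:solution}
\rho_t=\rho_0-M^\rho_t+\frac c2\int_0^t\Delta\rho_r\dd r\qquad\forall\,t\in[0,T].
\end{equation}
For $s=0$ we call it an $L^2$-solution.
\end{definition}

By Lemma~\ref{lem:integral}, a solution has continuous paths in $H^{-s-2}$, and
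\begin{equation}\label{eq:paths}
\|\rho\|_{L^2_\omega C_tH^{-s-2}}\lesssim_T\|\rho_0\|_{L^2_\omega\dot H^{-s}}+\|\rho\|_{L^2_{\omega,t}\dot H^{-s}} .
\end{equation}
The following existence result is from \cite[Section 3]{GL}; it is quoted in \cite{GGM} as part of Theorem 2.7.

\begin{theorem}[Galeati--Luo]\label{thm:GL}
For deterministic $\rho_0\in L^1\cap L^2$ there is an $L^2$-solution $\rho=S\rho_0$, adapted to $W$, such that almost surely
\begin{equation}\label{eq:Lp}
\|\rho_t\|_{L^p}\leq\|\rho_0\|_{L^p}\qquad\forall\,t\in[0,T],\ p\in\{1,2\}.
\end{equation}
\end{theorem}

The space $L^1\cap L^2$ embeds densely in $\dot H^{-s}$ for $s\in[0,d/2)$. In particular $S\rho_0$ is an $\dot H^{-s}$-solution for all these $s$. Its uniqueness, and hence the linearity of $S$, is also proved in \cite{GL} and is recovered in Corollary~\ref{cor:unique}.

\section{An exact balance for negative Sobolev norms}\label{sec:evolution}

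Given a solution $\rho$, write $A_t(v)=\EE\,a_v(\rho_t)$ and $B_t(v)=\EE\,b_v(\rho_t)$.

\begin{lemma}\label{lem:ito}
Let $\rho$ be an $\dot H^{-s}$-solution, $s\in[0,d/2)$. For all $v>0$ and $t\in[0,T]$,
\begin{equation}\label{eq:ito}
A_t(v)=A_0(v)+\int_0^t\!\int_0^\infty\big(B_r(v+\lambda)-B_r(v)\big)m(\lambda)\dd\lambda\dd r .
\end{equation}
\end{lemma}

\begin{proof}
Apply It\^o's formula in $H^{-s-2}$ to the bounded quadratic form $a_v$. The stochastic integral has mean zero, because $\rho$ and $M^\rho$ belong to $L^2_\omega C_tH^{-s-2}$. The quadratic variation term has mean $\EE\,a_v(M^\rho_t)$. Thus
\[
A_t(v)=A_0(v)-c\int_0^tB_r(v)\dd r+\EE\,a_v(M^\rho_t).
\]
Now use \eqref{eq:isometry} and $c=\int m$.
\end{proof}

\begin{proposition}\label{prop:balance}
Let $\rho$ be an $L^2$-solution. For all $V>0$ and $t\in[0,T]$,
\begin{equation}\label{eq:flux}
\int_V^\infty A_t(v)\dd v+\int_0^t\!\int_0^\infty\!\int_V^{V+\lambda}B_r(v)\dd v\;m(\lambda)\dd\lambda\dd r=\int_V^\infty A_0(v)\dd v .
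\end{equation}
Consequently, for $s\in(0,d/2)$ and $\beta=d/2-s$, the identity
\begin{equation}\label{eq:balance}
\cE_{-s}(t)+\frac1{\Gamma(s)}\int_0^t\!\int_0^\infty\Phi(v)B_r(v)\dd v\dd r=\cE_{-s}(0)
\end{equation}
holds in $[0,\infty]$, with the nonnegative \emph{flux function}
\begin{equation}\label{eq:Phi}
\Phi(v)=\int_0^\infty\big(v^\beta-(v-\lambda)_+^\beta\big)m(\lambda)\dd\lambda .
\end{equation}
\end{proposition}

\begin{proof}
Since $d\geq2$, formula \eqref{eq:norms} with $\sigma=1$ gives $\int_V^\infty B_r(v)\dd v\leq V^{1-d/2}\cE_0(r)$, which is integrable in $r$. Also $A_0(v)\leq v^{-d/2-1}\cE_0(0)$. We may therefore integrate \eqref{eq:ito} over $v>V$ and use Fubini's theorem. The integral in $v$ telescopes,
\[
\int_V^\infty\big(B_r(v+\lambda)-B_r(v)\big)\dd v=-\int_V^{V+\lambda}B_r(v)\dd v ,
\]
and \eqref{eq:flux} follows.

All integrands in \eqref{eq:flux} are nonnegative. Integrate it against $\beta V^{\beta-1}\dd V$ on $(0,\infty)$ and, by Tonelli's theorem, do the $V$-integral first. In the outer terms $V$ ranges over $(0,v)$, which produces the weight $v^\beta$. In the middle term it ranges over $((v-\lambda)_+,v)$, which produces $v^\beta-(v-\lambda)_+^\beta$. By \eqref{eq:norms} with $\sigma=s$, this is \eqref{eq:balance}.
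\end{proof}

The next consequence of Lemma~\ref{lem:ito} ensures that our results concern all solutions. Its proof follows the maximum principle idea applied to the energy spectrum of $L^1$-valued solutions in \cite[Section 3.2]{GL}.

\begin{corollary}\label{cor:unique}
For $s\in[0,d/2)$, two $\dot H^{-s}$-solutions with the same initial datum coincide.
\end{corollary}

\begin{proof}
By linearity let $\rho_0=0$. The function $\bar B(v)=\int_0^TB_r(v)\dd r$ is continuous and, by \eqref{eq:decay}, tends to $0$ at infinity. By \eqref{eq:ito},
\[
\int_0^\infty\big(\bar B(v+\lambda)-\bar B(v)\big)m(\lambda)\dd\lambda=A_T(v)\geq0 .
\]
If $\bar B(1)>0$, this fails at the largest maximum point of $\bar B$ on $[1,\infty)$. So $\bar B(1)=0$, which forces $\rho=0$.
\end{proof}

\section{Bounds on the flux function}\label{sec:flux}

If $m$ were the pure power $\kappa\lambda^{-1-\alpha}$, then \eqref{eq:Phi} would be a multiple of Marchaud's fractional derivative of $v^\beta$. We compare $\Phi$ with this case.

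\begin{proposition}\label{prop:Phi}
For $\beta>0$ and all $v>0$,
\begin{equation}\label{eq:Phibound}
\Phi(v)\leq K_0v^{\beta-\alpha}\leq\Phi(v)+C_0v^{\beta-1},\qquad
K_0=\frac{\kappa\,\Gamma(1-\alpha)\Gamma(\beta+1)}{\alpha\,\Gamma(\beta+1-\alpha)},\quad C_0=\frac{\kappa\,(1\vee\beta)}{\alpha(1-\alpha)} .
\end{equation}
\end{proposition}

\begin{proof}
Writing $v^\beta-(v-\lambda)_+^\beta=\int_0^{\lambda\wedge v}\beta(v-u)^{\beta-1}\dd u$, we get the Beta integral
\[
\int_0^\infty\big(v^\beta-(v-\lambda)_+^\beta\big)\frac{\kappa\dd\lambda}{\lambda^{1+\alpha}}=\frac{\kappa\beta}\alpha\int_0^v(v-u)^{\beta-1}u^{-\alpha}\dd u=K_0v^{\beta-\alpha}.
\]
In \eqref{eq:m}, $q\,y^{q-1}\dd y$ is a probability measure on $(0,1)$ and $0\leq1-e^{-y/\lambda}\leq1\wedge\lambda^{-1}$. Hence
\[
0\leq\kappa\lambda^{-1-\alpha}-m(\lambda)\leq\kappa\lambda^{-1-\alpha}(1\wedge\lambda^{-1}).
\]
Together with $1-(1-x)_+^\beta\leq(1\vee\beta)x$ for $x=\lambda/v$, this gives
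\[
0\leq K_0v^{\beta-\alpha}-\Phi(v)\leq\kappa(1\vee\beta)v^{\beta-1}\int_0^\infty\lambda^{-\alpha}(1\wedge\lambda^{-1})\dd\lambda=C_0v^{\beta-1}.\qedhere
\]
\end{proof}

\section{Precise statements and proofs of the main results}\label{sec:main}

For $s\in(0,d/2)$ and $\beta=d/2-s$, set $K=K_0\Gamma(s+\alpha)/\Gamma(s)$ and $C=sC_0$. Explicitly,
\begin{equation}\label{eq:K}
K=\frac{d-1}2\cdot\frac{|\Gamma(-\alpha)|\,\Gamma(s+\alpha)\,\Gamma(\frac d2-s+1)}{2^{d/2}\,\Gamma(s)\,\Gamma(\frac d2+\alpha+1)\,\Gamma(\frac d2-s+1-\alpha)}>0 .
\end{equation}

\begin{theorem}\label{thm:main1}
Let $d\geq2$, $\alpha\in(0,1)$, $s\in(0,d/2)$, $\rho_0\in L^1\cap L^2$ and $\rho=S\rho_0$. Then $t\mapsto\EE\|\rho_t\|^2_{\dot H^{-s}}$ is absolutely continuous and non-increasing. For almost every $t$, and in the sense of distributions,
\begin{equation}\label{eq:main1}
0\leq\frac{\dd}{\dd t}\EE\|\rho_t\|_{\dot H^{-s}}^2+K\,\EE\|\rho_t\|_{\dot H^{1-\alpha-s}}^2\leq C\,\EE\|\rho_t\|_{\dot H^{-s}}^2 .
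\end{equation}
In particular,
\begin{equation}\label{eq:main2}
\sup_{t\leq T}\EE\|\rho_t\|_{\dot H^{-s}}^2+K\int_0^T\EE\|\rho_t\|_{\dot H^{1-\alpha-s}}^2\dd t\leq(2+CT)\|\rho_0\|_{\dot H^{-s}}^2\leq2e^{CT}\|\rho_0\|_{\dot H^{-s}}^2 .
\end{equation}
\end{theorem}

\begin{proof}
The right-hand side of \eqref{eq:balance} is finite. So $\cE_{-s}$ is absolutely continuous with derivative $-D$, where $D(t)=\Gamma(s)^{-1}\int_0^\infty\Phi(v)B_t(v)\dd v\geq0$. Multiply \eqref{eq:Phibound} by $B_t(v)/\Gamma(s)$ and integrate in $v$. Formula \eqref{eq:norms} with $\sigma=s+\alpha$ and with $\sigma=s+1$ yields
\[
D(t)\leq K\cE_{1-\alpha-s}(t)\leq D(t)+C\cE_{-s}(t).
\]
This is \eqref{eq:main1}. Integrating in time and using $\cE_{-s}(t)\leq\cE_{-s}(0)$ gives \eqref{eq:main2}.
\end{proof}

For distributional data we follow the scheme of \cite{GGM}: extend by linearity, iterate the gain, and restart the equation.

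\begin{theorem}\label{thm:main2}
Let $d,\alpha,s$ be as in Theorem~\ref{thm:main1}. The map $S$ has a unique bounded linear extension $\dot H^{-s}\to L^\infty_tL^2_\omega\dot H^{-s}$. For $\rho_0\in\dot H^{-s}$, the process $\rho=S\rho_0$ is the unique $\dot H^{-s}$-solution starting from $\rho_0$, and the conclusions of Theorem~\ref{thm:main1} hold for this value of $s$. For $0<\delta<T$ and $\gamma\in[-s,1-\alpha)$,
\begin{equation}\label{eq:gain}
\int_\delta^T\EE\|\rho_t\|_{\dot H^\gamma}^2\dd t\lesssim_{\gamma,\delta,T}\|\rho_0\|_{\dot H^{-s}}^2 ,
\end{equation}
and almost surely
\begin{equation}\label{eq:pathwise}
\sup_{t\geq\delta}\|\rho_t\|_{L^2}\leq\|\rho_\delta\|_{L^2}<\infty .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: proof of \eqref{eq:gain} for $\rho_0\in L^1\cap L^2$.} The case $\gamma=-s$ follows from \eqref{eq:main2}. Let $\gamma\in[-s,0)$ and $\gamma\leq\gamma'\leq\gamma+1-\alpha$, so that $\cE_{\gamma'}\leq\cE_\gamma+\cE_{\gamma+1-\alpha}$. Theorem~\ref{thm:main1} with $-\gamma$ in place of $s$, integrated over $[r,T]$, gives $\int_r^T\cE_{\gamma'}(t)\dd t\lesssim_{\gamma,T}\cE_\gamma(r)$. Averaging over $r\in(\delta/2,\delta)$,
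\[
\int_\delta^T\cE_{\gamma'}(t)\dd t\lesssim_{\gamma,\delta,T}\int_{\delta/2}^T\cE_\gamma(t)\dd t .
\]
Starting from $-s$, finitely many such steps reach any exponent in $[-s,1-\alpha)$.

\emph{Step 2: extension.} Let $\rho_0^n\in L^1\cap L^2$ converge to $\rho_0$ in $\dot H^{-s}$. Apply \eqref{eq:main2}, \eqref{eq:paths} and Step 1 to the differences $S(\rho^n_0-\rho^k_0)$. They show that $S\rho_0^n$ is Cauchy in $L^2_\omega\dot H^{-s}$ uniformly in $t$, and in each of
\[
L^2_{\omega,t}\dot H^{1-\alpha-s},\qquad L^2_\omega C_tH^{-s-2},\qquad L^2(\Omega\times[\delta,T];\dot H^\gamma).
\]
Call the limit $S\rho_0$. Equation \eqref{eq:solution} passes to the limit by Lemma~\ref{lem:integral}. So do the monotonicity of $\cE_{-s}$, the time-integrated form of \eqref{eq:main1}, and the bounds \eqref{eq:main2} and \eqref{eq:gain}. The solution is unique by Corollary~\ref{cor:unique}; in particular it does not depend on $T$.

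\emph{Step 3: proof of \eqref{eq:pathwise}.} We claim that if $\tau\in(0,T)$ and $\cE_0(\tau)<\infty$, then almost surely $\|\rho_t\|_{L^2}\leq\|\rho_\tau\|_{L^2}$ for all $t\in[\tau,T]$.

Approximate $\rho_\tau$ in $L^2_\omega(L^2\cap\dot H^{-s})$ by finite sums $\zeta^n=\sum_j\one_{E_j^n}f_j^n$, with $f^n_j\in L^1\cap L^2$ and, for each $n$, disjoint events $E_j^n\in\cF_\tau$. Let $S^\tau$ be the solution map on $[\tau,T]$ obtained by applying Theorem~\ref{thm:GL} to $W_{\tau+\cdot}-W_\tau$. Then $\rho^n=\sum_j\one_{E^n_j}S^\tau f^n_j$ is a solution starting from $\zeta^n$, and $\sup_t\|\rho^n_t\|_{L^2}\leq\|\zeta^n\|_{L^2}$. By \eqref{eq:gain} with $\gamma=0$, the difference $\rho^n-\rho$ is an $L^2$-solution on $[\tau,T]$. Hence \eqref{eq:balance} gives
\[
\sup_{t\in[\tau,T]}\EE\|\rho^n_t-\rho_t\|^2_{\dot H^{-s}}\leq\EE\|\zeta^n-\rho_\tau\|^2_{\dot H^{-s}}\longrightarrow0 .
\]
By \eqref{eq:paths}, along a subsequence we have almost surely $\rho^n\to\rho$ in $C([\tau,T];H^{-s-2})$ and $\zeta^n\to\rho_\tau$ in $L^2$. The claim follows from the lower semicontinuity of the $L^2$ norm.

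By \eqref{eq:gain}, $\cE_0(\tau)<\infty$ for some $\tau\in(0,\delta)$. The claim then gives $\cE_0(\delta)<\infty$, and the claim at time $\delta$ gives \eqref{eq:pathwise}, since $T$ is arbitrary.
\end{proof}

Part a) of Theorem~\ref{thm:informal} remains, because $L^2$ is not contained in $\dot H^{-s}$. It follows from \eqref{eq:flux} directly. The bound \eqref{eq:besov} below is a Fourier form of the endpoint Besov regularity found in \cite{DGP}.

\begin{proposition}\label{prop:L2}
Every $\rho_0\in L^2$ generates a unique $L^2$-solution, and
\begin{equation}\label{eq:besov}
\int_0^T\EE\int_{|\xi|\leq R}|\xi|^2|\hat\rho_t(\xi)|^2\dd\xi\dd t\lesssim R^{2\alpha}\|\rho_0\|_{L^2}^2\qquad\forall\,R\geq1 .
\end{equation}
In particular $\rho\in L^2_{\omega,t}H^\gamma$ for every $\gamma<1-\alpha$.
\end{proposition}

\begin{proof}
Existence and uniqueness follow as in Step 2, with \eqref{eq:Lp} in place of \eqref{eq:main2}. Take $t=T$ and $V=R^2$ in \eqref{eq:flux}, and keep only $\lambda\geq V$ and $v\leq2V$ in the middle term. Since $m(\lambda)\geq e^{-1}\kappa\lambda^{-1-\alpha}$ for $\lambda\geq1$,
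\[
V^{-\alpha}\int_0^T\!\int_V^{2V}B_t(v)\dd v\dd t\lesssim\int_V^\infty A_0(v)\dd v\lesssim V^{-d/2}\|\rho_0\|_{L^2}^2 .
\]
For $v\in[V,2V]$ we have $b_v(f)\gtrsim V^{-d/2-1}\int_{|\xi|\leq R}|\xi|^2|\hat f|^2\dd\xi$, which proves \eqref{eq:besov}. The shell $2^{j-1}<|\xi|\leq2^j$ thus contributes $O(4^{j(\gamma-1+\alpha)})$ to $\|\rho\|^2_{L^2_{\omega,t}H^\gamma}$, and this is summable over $j\geq1$. The ball $|\xi|\leq1$ is controlled by $\|\rho\|_{L^2_{\omega,t}L^2}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:informal}. We end the section by comparing our statements with those of \cite{GGM}.

\begin{remark}[The constant and the range of exponents]\label{rem:K}
Taking expectations in \eqref{eq:solution} shows that $\EE\rho_t$ solves a heat equation. For deterministic $\rho_0$, Jensen's inequality therefore gives
\begin{equation}\label{eq:jensen}
\EE|\hat\rho_t(\xi)|^2\geq e^{-ct|\xi|^2}|\hat\rho_0(\xi)|^2 .
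\end{equation}
\begin{itemize}
\item[i)] The constant \eqref{eq:K} is optimal. Suppose that \eqref{eq:informal} held with $K'>K$ and some $C'$. Subtracting the lower bound in \eqref{eq:main1} gives $(K'-K)\cE_{1-\alpha-s}(t)\leq C'\|\rho_0\|^2_{\dot H^{-s}}$ for almost every $t$. Using \eqref{eq:jensen} and letting $t\to0$, we would bound $\|\rho_0\|_{\dot H^{1-\alpha-s}}$ by a multiple of $\|\rho_0\|_{\dot H^{-s}}$ on $L^1\cap L^2$, which is impossible by scaling.

The formula displayed in \cite[Proposition 4.2]{GGM} has $(d+1)/\sqrt\pi$ in place of $(d-1)/2$. This is a misprint: the residue at $d+2\alpha$ computed in its proof, multiplied by the factor $(2\pi)^{-d/2}|S^{d-2}|$ appearing there, equals $-K$ with $K$ as in \eqref{eq:K}.
\item[ii)] In \cite[Theorem 5.3]{GGM} the exponent in \eqref{eq:gain} is written as $1-\alpha-\eps$ with $\eps>0$. For homogeneous norms the restriction $\gamma\geq-s$ must be understood, since by \eqref{eq:jensen} nothing is gained at low frequencies. For inhomogeneous norms, \eqref{eq:gain} covers every $\eps>0$.
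\end{itemize}
\end{remark}

\begin{remark}[The flux in Fourier variables]
The same $K$ and $C$ give the pointwise estimate of \cite[Proposition 4.2]{GGM}. It concerns
\[
F(\xi)=\int_{\R^d}J(\xi,\eta)\big(|\eta|^{-2s}-|\xi|^{-2s}\big)\dd\eta,\qquad J(\xi,\eta)=(2\pi)^{-d/2}\,\xi\cdot\hat Q(\xi-\eta)\xi .
\]
Note that $\int J(\xi,\eta)\dd\eta=c|\xi|^2$ and $\xi\cdot\hat Q(\xi-\eta)\xi=\eta\cdot\hat Q(\xi-\eta)\eta$. With $\psi_v(\xi)=v^{-d/2-1}e^{-|\xi|^2/v}$, the Fourier transform of \eqref{eq:shift} reads $\int J(\xi,\eta)\psi_v(\eta)\dd\eta=|\xi|^2\int\psi_{v+\lambda}(\xi)m(\lambda)\dd\lambda$. Integrating against $v^\beta\dd v$ and subtracting $c\,\Gamma(s)|\xi|^{2-2s}$ gives $\Gamma(s)F(\xi)=-|\xi|^2\int\Phi(v)\psi_v(\xi)\dd v$. So $F\leq0$ and, by \eqref{eq:Phibound},
\[
0\leq F(\xi)+K|\xi|^{2-2\alpha-2s}\leq C|\xi|^{-2s}\qquad\forall\,\xi\neq0 .
\]
\end{remark}

\section{On the borderline and self-similar cases}\label{sec:border}

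\begin{remark}[The endpoint $s=d/2$]
Let $\rho_0\in L^1\cap L^2$ have finite $\dot H^{-d/2}$-norm, and let $V\to0$ in \eqref{eq:flux}. Dropping the middle term shows that $\cE_{-d/2}(t)\leq\cE_{-d/2}(0)$. Hence $\int_0^\infty B_r(v)\dd v=\Gamma(d/2)\cE_{1-d/2}(r)$ is bounded in $r$, because $\cE_{1-d/2}\leq\cE_{-d/2}+\cE_0$. Dominated convergence now gives \eqref{eq:balance} for $s=d/2$, with $\Phi(v)=\int_v^\infty m(\lambda)\dd\lambda$. Since $\int_v^\infty\lambda^{-1-\alpha}\dd\lambda=v^{-\alpha}/\alpha$ and $\one_{\lambda>v}\leq\lambda/v$, the bounds \eqref{eq:Phibound} hold with $\beta=0$. So Theorem~\ref{thm:main1} is valid at $s=d/2$ for such data, with the same formulas for $K$ and $C$.
\end{remark}

\begin{remark}[The self-similar limit]
Replace $1+|\xi|^2$ by $\mu^2+|\xi|^2$ in \eqref{eq:Q}, with $\mu>0$. The only change in \eqref{eq:m} is that $e^{-y/\lambda}$ becomes $e^{-\mu^2y/\lambda}$. Thus \eqref{eq:main1} holds with the same $K$ and with $\mu^{2-2\alpha}C$ in place of $C$. As $\mu\to0$ its upper and lower bounds merge, in agreement with the formal self-similar identity of \cite[Section 6]{GGM}.
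\end{remark}

\end{document}
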